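\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\R{{\mathbb R}}
\def\Sp{{\mathbb S}}
\def\om{\omega_{N-1}}
\def\op{\mathrm{op}}
\def\eps{\varepsilon}

\title{Best constants in Hardy and Sobolev embeddings\\ of $W^{k,1}(\R^N)$, $1\le k\le N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shafrir found the best constant in the embedding of $W^{N,1}(\R^N)$ into $L^\infty(\R^N)$. We extend his theorem to every order $k\le N$ by finding the best constant in the embedding of $W^{k,1}(\R^N)$ into $L^1(|x|^{-k}dx)$, $k<N$, together with weighted $L^p$ versions. We also find the best constant in the embedding into the Lorentz space $L^{N/(N-k),1}$, for all $k$ when $\nabla^ku$ carries the operator norm, and for $k=2$ when it carries the Euclidean norm. Finally, we answer a question of Shafrir and Spector. The main step is to show that certain orthogonal components of $\nabla^k$ have positive inverses.
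\end{abstract}

\section{Introduction}
Let $N\ge2$. For $k<N$ the space $W^{k,1}(\R^N)$ embeds into the Lorentz space $L^{N/(N-k),1}(\R^N)$, and hence into $L^1(|x|^{-k}dx)$. At $k=N$ both targets are replaced by $L^\infty(\R^N)$. We study the best constants in these embeddings. They depend on the norm given to the tensor $\nabla^ku$, and we consider the Euclidean norm and the operator norm,
\[
|\nabla^ku|=\Big\{\sum_{i_1,\dots,i_k=1}^N(\partial_{i_1}\cdots\partial_{i_k}u)^2\Big\}^{1/2},\qquad
|\nabla^ku|_{\op}=\max_{|e|=1}|\partial_e^ku|.
\]
We write $\Sp$ for the unit sphere of $\R^N$ and $\om$ for its area. The functions $u$ are real valued.

Shafrir \cite{sh}, following work of Humbert and Nazaret in dimensions one and two, proved the sharp inequality
\begin{equation}\label{eq:sh}
\sqrt{\ell_N}\,\om\|u\|_\infty\le\int_{\R^N}|\nabla^Nu|,\qquad\text{where }\sqrt{\ell_N}=|x|^N\big|\nabla^N\log|x|\big|,
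\end{equation}
and showed that it is strict for $u\neq0$. Shafrir and Spector \cite{ss} extended \eqref{eq:sh} to the operators $\nabla^k(-\Delta)^{(N-k)/2}$, which are again of order $N$. Both papers estimate a \emph{linear} functional of $u$ by testing $\nabla^ku$ against a fixed tensor field. For $k<N$ this method gives the sharp bound for $\big|\int u|x|^{-k}\big|$, see \cite[Section 3]{ss}. It does not give a bound for a norm of $u$, since for $k\ge2$ one cannot replace $u$ by $|u|$ or by its rearrangement.

To state our results, let $(z)_j=z(z+1)\cdots(z+j-1)$, with $(z)_0=1$, and set for $a\ge0$
\begin{equation}\label{eq:Lambda}
\Lambda_k(a)=(a+1)_{k-1}\Bigg\{\sum_{m=0}^{\lfloor k/2\rfloor}
\frac{k!\,\big(\frac{N-1}2\big)_m}{4^m\,m!\,(k-2m)!\,\big(\frac{a+1}2\big)_m^2}\Bigg\}^{1/2}.
\end{equation}
We shall see that $\big|\nabla^k|x|^{-a}\big|=a\Lambda_k(a)|x|^{-a-k}$ and $\Lambda_N(0)=\sqrt{\ell_N}$.

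\begin{theorem}\label{th:main}
Let $k\ge1$.\\
(i) For $a>0$, $1\le p\le2$ and $u\in C_c^\infty(\R^N)$,
\begin{equation}\label{eq:general}
\big(a\Lambda_k(a)\big)^p\int_{\R^N}|u|^p|x|^{ap-N}\,dx\le\int_{\R^N}|\nabla^ku|^p|x|^{(a+k)p-N}\,dx,
\end{equation}
and the constant is optimal. In particular, for $k<N$ we have the sharp inequality
\begin{equation}\label{eq:hardy}
(N-k)\Lambda_k(N-k)\int_{\R^N}\frac{|u|}{|x|^k}\,dx\le\int_{\R^N}|\nabla^ku|\,dx,\qquad\forall u\in W^{k,1}(\R^N).
\end{equation}
(ii) For $R\ge0$ and $u\in C_c^\infty(\R^N)$,
\begin{equation}\label{eq:ext}
\Lambda_k(0)\int_\Sp|u(R\theta)|\,d\theta\le\int_{\{|x|>R\}}|\nabla^ku|\,|x|^{k-N}\,dx,
\end{equation}
and the constant is optimal for each $R$.\\
(iii) If $2\le k<N$, then \eqref{eq:hardy} is strict for every $u\ne0$.
\end{theorem}

Up to a translation, \eqref{eq:sh} is the case $k=N$, $R=0$ of \eqref{eq:ext}. It is also the limit of \eqref{eq:general} as $a\to0$, with $k=N$ and $p=1$. For $k=1$, \eqref{eq:general} is Hardy's inequality, and for $p=2$, $a=N/2-k$ it is Rellich's inequality of order $k$. The $L^p$ Rellich inequalities of Davies and Hinz \cite{dh} involve powers of the Laplacian instead of the full tensor $\nabla^ku$.

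Our second result concerns rearrangement invariant norms. Let $u^*$ be the symmetric decreasing rearrangement of $|u|$, and let $\rho_u(t)$ be the radius of a ball with the same volume as $\{|u|\ge t\}$. For $0<a\le N$ we normalize the norm of $L^{N/a,1}(\R^N)$ by
\[
\|u\|_{(a)}=a\int_{\R^N}u^*|x|^{a-N}\,dx=\om\int_0^\infty\rho_u(t)^a\,dt,
\]
and we put $\|u\|_{(0)}=\om\|u\|_\infty$.

\begin{theorem}\label{th:lor}
(i) For every $1\le k\le N$,
\begin{equation}\label{eq:op}
\frac{(N-1)!}{(N-k)!}\,\|u\|_{(N-k)}\le\int_{\R^N}|\nabla^ku|_{\op}\,dx,\qquad\forall u\in W^{k,1}(\R^N).
\end{equation}
(ii) For the Euclidean norm of the Hessian,
\begin{equation}\label{eq:hess}
\sqrt{N(N-1)}\,\|u\|_{(N-2)}\le\int_{\R^N}|\nabla^2u|\,dx,\qquad\forall u\in W^{2,1}(\R^N).
\end{equation}
Both constants are optimal.
\end{theorem}

The case $k=1$ of \eqref{eq:op} is due to Alvino \cite{al}. The case $N=2$ of \eqref{eq:hess} is the theorem of Humbert and Nazaret.

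\begin{remark}
Let $S_{N,k}$ be the largest constant such that $S_{N,k}\|u\|_{(N-k)}\le\int|\nabla^ku|$ on $W^{k,1}(\R^N)$. The two theorems and the Hardy--Littlewood inequality give
\[
\frac{(N-1)!}{(N-k)!}\le S_{N,k}\le\Lambda_k(N-k).
\]
For fixed $k$ the ratio of these bounds is $1+O(1/N)$. The upper bound is the true value for $k\in\{1,2,N\}$, and so for all $k$ when $N\le3$. We expect it to be the true value for $3\le k\le N-1$ too, but we have not proved this. Nor do we determine the best constant for the Lebesgue target $L^{N/(N-k)}$ when $1<k<N$.
\end{remark}

Next, for $0<\alpha<N$ let $I_\alpha f=\gamma(\alpha)^{-1}|x|^{\alpha-N}*f$ be the Riesz potential, where $\gamma(\alpha)=\pi^{N/2}2^\alpha\Gamma(\frac\alpha2)/\Gamma(\frac{N-\alpha}2)$.

\begin{corollary}\label{cor:ss}
Let $1\le k<N$, $\alpha=N-k$ and $c_k=\big(\gamma(\alpha)\,\alpha\Lambda_k(\alpha)\big)^{-1}$. For $u\in C_c^\infty(\R^N)$,
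\begin{equation}\label{eq:ss}
\|u\|_\infty\le\big\|I_\alpha\big(|(-\Delta)^{\alpha/2}u|\big)\big\|_\infty\le c_k\int_{\R^N}|\nabla^k(-\Delta)^{\alpha/2}u|\,dx.
\end{equation}
The constant $c_k$ is optimal, even in the inequality between the first and the last terms.
\end{corollary}

The inequality between the first and the last terms is \cite[Theorem 1.1]{ss}. Its optimality is proved there for even $N-k$, and the odd case is \cite[Open Question 1]{ss}.

To prove Theorem \ref{th:main} we single out the mutually orthogonal components
\[
(-\partial_\theta)^{k-2m}(-\Delta_{\theta^\perp})^mu(x),\qquad\theta=x/|x|,\quad0\le m\le\lfloor k/2\rfloor,
\]
of $\nabla^ku(x)$, where $\Delta_{\theta^\perp}$ is the flat Laplacian in the directions orthogonal to $\theta$. We show that $u$ can be recovered from \emph{each one} of them by a positive integral operator (Proposition \ref{prop:pos}). The reason is that their symbols in polar coordinates are stable polynomials in two variables.

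\section{Preliminaries}
Throughout, $n=N-1$ and $x=r\theta$ with $r=e^t$ and $\theta\in\Sp$. We put $v(t,\theta)=u(e^t\theta)$ and $D=-r\partial_r=-\partial_t$. The Laplace--Beltrami operator $\Delta_\Sp$ commutes with $D$. For $0\le m\le\lfloor k/2\rfloor$ define
\begin{equation}\label{eq:h}
h_m(t,\theta)=\beta_m^{-1/2}\,r^k\big[(-\partial_\theta)^{k-2m}(-\Delta_{\theta^\perp})^mu\big](r\theta),\qquad
\beta_m=\frac{(k-2m)!\,4^m\,m!\,(n/2)_m}{k!}.
\end{equation}
Here $\partial_\theta=\theta\cdot\nabla$ and $\Delta_{\theta^\perp}=\Delta-\partial_\theta^2$, and $\theta$ is held fixed during the differentiation.

\begin{lemma}\label{lem:bessel}
We have $\sum_mh_m^2\le r^{2k}|\nabla^ku|^2$, with equality if $u$ is radial.
\end{lemma}
\begin{proof}
To a homogeneous polynomial $\pi$ of degree $k$ associate the symmetric tensor $E_\pi=\nabla^k\pi/k!$. Then $E_\pi\cdot\nabla^ku=\pi(\partial)u$, and so $E_\pi\cdot E_{\tilde\pi}=\pi(\partial)\tilde\pi/k!$. Fix $\theta$, let $\xi'$ be the projection of $\xi$ on $\theta^\perp$, and let
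\[
\pi_m(\xi)=(-\xi\cdot\theta)^{k-2m}(-|\xi'|^2)^m.
\]
For $m\neq l$ we have $\pi_m(\partial)\pi_l=0$. Since $\Delta^m|y|^{2m}=4^mm!(n/2)_m$ in $\R^n$, we also have $|E_{\pi_m}|^2=\beta_m$. The asserted inequality is therefore Bessel's inequality. If $u$ is radial, the polynomial $\xi\mapsto\partial_\xi^ku(r\theta)$ is invariant under the orthogonal group of $\theta^\perp$. It is then a linear combination of the $\pi_m$, and equality holds.
\end{proof}

We now express $h_m$ through $D$ and $\Delta_\Sp$. Let
\[
b_m=(2m+n)(s+2m),\qquad d_m=2m(s+2m-1),
\]
and define polynomials in $(s,\lambda)$ by $P_0=R_0=1$ and
\begin{equation}\label{eq:rec}
P_{m+1}=\lambda R_m+b_mP_m\quad(m\ge0),\qquad R_m=P_m+d_mR_{m-1}\quad(m\ge1).
\end{equation}
Finally, set
\[
Q_m(s,\lambda)=\beta_m^{-1/2}(s+2m)_{k-2m}\,P_m(s,\lambda).
\]
All these polynomials have nonnegative coefficients. From $P_m(s,0)=b_0\cdots b_{m-1}=4^m(n/2)_m(s/2)_m$ and $(s)_{2m}=4^m(\frac s2)_m(\frac{s+1}2)_m$ we get
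\begin{equation}\label{eq:Q0}
Q_m(s,0)=\beta_m^{-1/2}(n/2)_m\frac{(s)_k}{\big(\frac{s+1}2\big)_m}.
\end{equation}
Thus $Q_m(\cdot,0)$ has a simple zero at $0$, and its other zeros are negative integers. We write $q_m=\partial_sQ_m(0,0)>0$.

\begin{lemma}\label{lem:symbol}
For $u\in C^\infty(\R^N\setminus\{0\})$ we have $h_m=Q_m(D,-\Delta_\Sp)v$.
\end{lemma}
\begin{proof}
Let $L_mu(r\theta)=r^{2m}[(-\Delta_{\theta^\perp})^mu](r\theta)$. Since $\theta$ is constant along rays,
\[
\beta_m^{1/2}h_m=r^k(-\partial_r)^{k-2m}\big(r^{-2m}L_mu\big)=(D+2m)_{k-2m}L_mu.
\]
So we must show that $L_m=P_m(D,-\Delta_\Sp)$. Both sides are linear differential operators on $\R^N\setminus\{0\}$, and it suffices to compare them on the functions $e^z$, where $z=x\cdot\xi$ and $\xi\in\R^N$.

Put $w=|x|^2|\xi|^2-z^2$ and $U_m=w^me^z$, so that $L_me^z=(-1)^mU_m$. On each sphere $\{|x|=r\}$, $U_m$ is a function of $z$ alone, and $\Delta_\Sp f(z)=wf''(z)-nzf'(z)$. Using $dw/dz=-2z$ we find
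\[
\Delta_\Sp U_m=U_{m+1}-\big((4m+n)z+2m\big)U_m+2m(2m+n-2)z^2U_{m-1},
\]
the last term being absent for $m=0$. By homogeneity,
\[
-zU_m=(D+2m)U_m,\qquad z^2U_{m-1}=(D+2m-1)(D+2m-2)U_{m-1}.
\]
Now $b_m+d_m=(4m+n)(s+2m)-2m$ and $b_{m-1}d_m=2m(2m+n-2)(s+2m-1)(s+2m-2)$. Hence $Z_m=L_me^z$ satisfies
\[
Z_{m+1}=(\lambda+b_m+d_m)Z_m-b_{m-1}d_mZ_{m-1},
\]
with $(s,\lambda)$ replaced by $(D,-\Delta_\Sp)$. Eliminating $R_m$ from \eqref{eq:rec} gives the same recurrence for $P_m$. As $L_0$ is the identity, the lemma follows by induction.
\end{proof}

\begin{corollary}\label{cor:values}
For $a>0$,
\begin{equation}\label{eq:sums}
\sum_mQ_m(a,0)^2=a^2\Lambda_k(a)^2,\qquad\sum_mq_m^2=\Lambda_k(0)^2,
\end{equation}
and
\begin{equation}\label{eq:powers}
\big|\nabla^k|x|^{-a}\big|=a\Lambda_k(a)|x|^{-a-k},\qquad\big|\nabla^k\log|x|\big|=\Lambda_k(0)|x|^{-k}.
\end{equation}
\end{corollary}
\begin{proof}
Squaring \eqref{eq:Q0} and comparing with \eqref{eq:Lambda} gives \eqref{eq:sums}. By Lemma \ref{lem:symbol}, $h_m=Q_m(a,0)e^{-at}$ for $u=|x|^{-a}$, and $h_m=q_m$ for $u=-\log|x|$. So \eqref{eq:powers} follows from the equality case of Lemma \ref{lem:bessel}.
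\end{proof}

\begin{remark}
The constants in \eqref{eq:powers} were computed earlier, as double sums, by Morii, Sato and Sawano \cite{mss}. For $k=1,2,3$, formula \eqref{eq:Lambda} gives
\[
\Lambda_1(N-1)=1,\quad\Lambda_2(N-2)=\sqrt{N(N-1)},\quad\Lambda_3(N-3)=(N-1)\sqrt{N^2-N+1}.
\]
\end{remark}

\section{Proof of Theorem \ref{th:main}}
We first invert the operators $Q_m(D,-\Delta_\Sp)$. We then deduce parts (i) and (ii), and finally rule out equality in \eqref{eq:hardy}.

\subsection{Positivity of the inverses}
The goal of this subsection is the following estimate, in which $v(t)$ stands for $v(t,\cdot)$.

\begin{proposition}\label{prop:pos}
For each $0\le m\le\lfloor k/2\rfloor$ there is a function $G_m$ on $(0,\infty)$ satisfying
\begin{equation}\label{eq:G}
0\le G_m\le\frac1{q_m},\qquad\int_0^\infty e^{-s\tau}G_m(\tau)\,d\tau=\frac1{Q_m(s,0)}\quad(\operatorname{Re}s>0),
\end{equation}
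such that for all $u\in C_c^\infty(\R^N)$, $p\ge1$ and $t\in\R$,
\begin{equation}\label{eq:comp}
\|v(t)\|_{L^p(\Sp)}\le\int_0^\infty G_m(\tau)\,\|h_m(t+\tau)\|_{L^p(\Sp)}\,d\tau.
\end{equation}
\end{proposition}

A polynomial in $(s,\lambda)$ is called \emph{stable} if it has no zero with $\operatorname{Im}s>0$ and $\operatorname{Im}\lambda>0$.

\begin{lemma}\label{lem:stable}
The polynomials $P_m$, and hence the polynomials $Q_m$, are stable.
\end{lemma}
\begin{proof}
Fix $s,\lambda$ in the open upper half-plane. Let $\psi=\arg\lambda$ and $\varphi_j=\arg(s+j)$. These angles lie in $(0,\pi)$, and $\varphi_j$ decreases with $j$. Put
\[
\delta_m=\varphi_{2m-1}-\varphi_{2m},\qquad\eps_m=\delta_1+\dots+\delta_m,\qquad\eps_0=0,
\]
so that $0\le\eps_m\le\varphi_0-\varphi_{2m}$. Let $J_m$ be the smallest interval containing both
\[
[\psi-\eps_m,\ \psi]\quad\text{and}\quad[\varphi_{2m},\ \varphi_0-\eps_m].
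\]
Its length is the largest of the numbers $\eps_m$, $\psi-\varphi_{2m}$, $\varphi_0-\psi$ and $\varphi_0-\eps_m-\varphi_{2m}$, so it is less than $\pi$. Therefore the sector $\Sigma_m=\{\rho e^{i\vartheta}:\rho>0,\ \vartheta\in J_m\}$ is closed under addition. The same is true of its image under $X\mapsto1/X$. Consequently,
\begin{equation}\label{eq:harm}
X,Y\in\Sigma_m\ \Longrightarrow\ X^{-1}+Y^{-1}\ne0\ \text{ and }\ (X^{-1}+Y^{-1})^{-1}\in\Sigma_m.
\end{equation}
Moreover, $J_{m-1}-\delta_m\subset J_m$, because $\delta_m>0$ and $\varphi_{2m-2}-\delta_m\ge\varphi_{2m}$.

We show by induction that $R_m\ne0$ and $X_m:=P_{m+1}/R_m\in\Sigma_m$. This will give $P_{m+1}\neq0$. For $m=0$ we have $X_0=\lambda+ns\in\Sigma_0$. Suppose the claim holds for $m-1$. Then $P_m\ne0$. Since $\arg(b_m/d_m)=-\delta_m$, the number $Y=b_mX_{m-1}/d_m$ belongs to $\Sigma_m$, and so do $b_m$ and $\lambda$. By \eqref{eq:rec},
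\[
\frac{R_m}{b_mP_m}=\frac1{b_m}+\frac1Y.
\]
Now \eqref{eq:harm} shows that $R_m\neq0$ and $X_m=\lambda+b_mP_m/R_m\in\Sigma_m$.
\end{proof}

We shall use the Lax conjecture, which Lewis, Parrilo and Ramana \cite{lpr} deduced from a theorem of Helton and Vinnikov \cite{hv}:

\begin{quote}
Let $F$ be a real homogeneous polynomial of degree $d$ on $\R^3$, with $F(e)>0$ for some $e\in\R^3$. Suppose that $\zeta\mapsto F(y+\zeta e)$ has only real zeros for every $y\in\R^3$. Then $F(y)=\det M(y)$, where $M$ is a linear map into the real symmetric $d\times d$ matrices and $M(e)$ is a positive multiple of the identity.
\end{quote}

The next proof combines two known ideas: the determinantal representation of stable polynomials in two variables, due to Borcea and Br\"and\'en \cite{bb}, and the Gaussian integral for the inverse of a determinant (see Scott and Sokal \cite{sc}).

\begin{lemma}\label{lem:laplace}
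There is a positive Borel measure $\kappa_m$ on $[0,\infty)^2$ such that
\begin{equation}\label{eq:laplace}
\frac1{Q_m(s,\lambda)}=\int e^{-s\tau-\lambda\sigma}\,d\kappa_m(\tau,\sigma),\qquad\operatorname{Re}s>0,\ \lambda\ge0.
\end{equation}
\end{lemma}
\begin{proof}
Let $d=\deg Q_m$, $F(y)=y_3^d\,Q_m(y_1/y_3,y_2/y_3)$ and $e=(1,1,0)$. The coefficients of $Q_m$ are nonnegative, so $F(e)>0$. If $y_3\ne0$, then $\zeta\mapsto F(y+\zeta e)$ has only real zeros, by Lemma \ref{lem:stable} and complex conjugation. Its leading coefficient is $F(e)$, so the same holds for $y_3=0$ by continuity. Hence
\[
Q_m(s,\lambda)=\det(sA+\lambda B+C)
\]
with real symmetric matrices $A,B,C$, where $A+B$ is positive definite.

The matrix $sA+\lambda B+C$ is positive definite when $s=\lambda$ is large. On the connected set $\{s>0,\ \lambda\ge0\}$ its determinant is at least $Q_m(s,0)>0$, so it is positive definite on the whole of this set. Letting $s\to\infty$ or $\lambda\to\infty$, we see that $A$ and $B$ are positive semidefinite. For $s>0$ and $\lambda\ge0$ we thus have
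\[
\frac1{Q_m(s,\lambda)}=\pi^{-d}\int_{{\mathbb C}^d}e^{-s\langle Az,z\rangle-\lambda\langle Bz,z\rangle-\langle Cz,z\rangle}\,dz.
\]
Take for $\kappa_m$ the image of $\pi^{-d}e^{-\langle Cz,z\rangle}dz$ under $z\mapsto(\langle Az,z\rangle,\langle Bz,z\rangle)$. This gives \eqref{eq:laplace} for $s>0$, and for $\operatorname{Re}s>0$ by analytic continuation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pos}]
By \eqref{eq:Q0} there is a set $J$ of positive integers such that
\[
\frac1{Q_m(s,0)}=\frac1{q_ms}\prod_{j\in J}\frac j{s+j}.
\]
The product is the Laplace transform of a probability measure $\nu_m$ on $[0,\infty)$: a convolution of exponential laws, or $\delta_0$ if $J$ is empty. So $G_m(\tau)=\nu_m([0,\tau])/q_m$ satisfies \eqref{eq:G}. By \eqref{eq:laplace} with $\lambda=0$ and uniqueness of the Laplace transform, the first marginal of $\kappa_m$ is $G_m(\tau)\,d\tau$.

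We claim that
\begin{equation}\label{eq:rep}
v(t)=\int e^{\sigma\Delta_\Sp}h_m(t+\tau)\,d\kappa_m(\tau,\sigma).
\end{equation}
The functions $v$ and $h_m$ are bounded on $\R\times\Sp$ together with all their derivatives, and they vanish for large positive $t$. It follows that both sides of \eqref{eq:rep} are continuous in $t$ with values in $L^2(\Sp)$, and become integrable on $\R$ after multiplication by $e^{t}$. It therefore suffices to pair both sides with a spherical harmonic $Y$, $-\Delta_\Sp Y=\lambda Y$, and to compare the transforms
\begin{equation}\label{eq:transform}
\widehat f(s)=\int_\R f(t)e^{st}\,dt
\end{equation}
on the line $\operatorname{Re}s=1$. Let $f(t)=\int_\Sp v(t)Y$. By Lemma \ref{lem:symbol} and integration by parts, the transform of $\int_\Sp h_m(t)Y$ is $Q_m(s,\lambda)\widehat f(s)$. The right-hand side of \eqref{eq:rep} thus yields
\[
Q_m(s,\lambda)\widehat f(s)\int e^{-s\tau-\lambda\sigma}\,d\kappa_m=\widehat f(s).
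\]
This proves \eqref{eq:rep}. The heat semigroup $e^{\sigma\Delta_\Sp}$ is contractive on $L^p(\Sp)$ and $\kappa_m$ is positive, so \eqref{eq:comp} follows.
\end{proof}

\subsection{The values of the best constants}
\begin{proof}[Proof of Theorem \ref{th:main}(i) and (ii)]
Let $\|\cdot\|_p$ denote the norm of $L^p(\R\times\Sp)$. Multiply \eqref{eq:comp} by $e^{at}=e^{-a\tau}e^{a(t+\tau)}$ and apply Young's inequality. By \eqref{eq:G},
\[
Q_m(a,0)\,\|e^{at}v\|_p\le\|e^{at}h_m\|_p.
\]
We square and sum over $m$. Using \eqref{eq:sums}, Minkowski's integral inequality in $\ell^{2/p}$ (here we need $p\le2$) and Lemma \ref{lem:bessel}, we obtain
\[
a\Lambda_k(a)\|e^{at}v\|_p\le\Big(\sum_m\|e^{at}h_m\|_p^2\Big)^{1/2}
\le\Big\|e^{at}\Big(\sum_mh_m^2\Big)^{1/2}\Big\|_p\le\big\|e^{(a+k)t}|\nabla^ku|\big\|_p.
\]
Since $dt\,d\theta=|x|^{-N}dx$, this is \eqref{eq:general}. The choice $p=1$, $a=N-k$ gives \eqref{eq:hardy}, by density and Fatou's lemma.

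Taking $p=1$ in \eqref{eq:comp} and using $G_m\le1/q_m$ gives instead
\[
q_m\|v(t)\|_{L^1(\Sp)}\le\int_t^\infty\!\!\int_\Sp|h_m|.
\]
The same summation yields \eqref{eq:ext} with $R=e^t$. The case $R=0$ follows by letting $t\to-\infty$.

We turn to optimality. Fix a nonzero $\eta\in C_c^\infty(\R)$ and let
\begin{equation}\label{eq:test1}
u_\eps(x)=|x|^{-a}\eta(\eps\log|x|),\quad\text{so that}\quad
\nabla^ku_\eps=\eta(\eps t)\nabla^k|x|^{-a}+O(\eps|x|^{-a-k}).
\end{equation}
On the support of $u_\eps$, the variable $t$ ranges over an interval of length $O(1/\eps)$. By \eqref{eq:powers}, both sides of \eqref{eq:general} equal $\eps^{-1}\om(a\Lambda_k(a))^p\int|\eta|^p+O(1)$. So the constant in (i) is optimal.

For (ii), fix $\rho>R$ and a smooth nonincreasing $\chi$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Let
\begin{equation}\label{eq:test2}
u_\eps(x)=\chi\Big(\eps\log\frac{|x|}\rho\Big),\quad\text{so that}\quad
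\nabla^ku_\eps=\eps\chi'\Big(\eps\log\frac{|x|}\rho\Big)\nabla^k\log|x|+O(\eps^2|x|^{-k}).
\end{equation}
Then $u_\eps\in C_c^\infty(\R^N)$, $u_\eps=1$ on $B_\rho$, and $\nabla^ku_\eps$ is supported in $\{\rho\le|x|\le\rho e^{1/\eps}\}$. The left-hand side of \eqref{eq:ext} is $\om\Lambda_k(0)$, and the right-hand side is $\om\Lambda_k(0)+O(\eps)$.
\end{proof}

\subsection{Nonexistence of an optimizer in \eqref{eq:hardy}}
\begin{proof}[Proof of Theorem \ref{th:main}(iii)]
Let $a=N-k$ and $u\in W^{k,1}(\R^N)$. Put $\phi(t)=\|v(t)\|_{L^1(\Sp)}$ and $\psi_m(t)=\|h_m(t)\|_{L^1(\Sp)}$. By \eqref{eq:hardy} and Lemma \ref{lem:bessel}, these functions belong to $L^1(e^{at}dt)$ and depend continuously on $u$ in that space. So \eqref{eq:comp} extends by density:
\begin{equation}\label{eq:comp1}
\phi(t)\le\int_0^\infty G_m(\tau)\psi_m(t+\tau)\,d\tau\quad\text{for a.e. }t.
\end{equation}
Consider the vectors $\Psi=(\psi_m)_m$ and $\mathbf Q=(Q_m(a,0))_m$. We have $|\mathbf Q|=a\Lambda_k(a)$ and
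\[
|\mathbf Q|^2\int_\R e^{at}\phi\le\int_\R e^{at}\,\mathbf Q\cdot\Psi\le|\mathbf Q|\int_\R e^{at}|\Psi|\le|\mathbf Q|\int_{\R^N}|\nabla^ku|.
\]
Suppose that equality holds in \eqref{eq:hardy}. Then it holds throughout this chain. The first equality forces equality a.e.\ in \eqref{eq:comp1}, for every $m$. The second forces $\Psi=\psi\,\mathbf Q$ for a scalar function $\psi$. Applying the transform \eqref{eq:transform}, we get
\[
\frac{Q_m(s,0)}{Q_m(a,0)}\,\widehat\phi(s)=\widehat\psi(s),\qquad\operatorname{Re}s=a.
\]
Since $k\ge2$, we may take both $m=0$ and $m=1$. By \eqref{eq:Q0}, $Q_0(s,0)/Q_1(s,0)$ is a constant multiple of $s+1$. Hence $(s-a)\widehat\phi(s)=0$ on the line $\operatorname{Re}s=a$. Therefore $\phi=0$, that is, $u=0$.
\end{proof}

\section{Proof of Theorem \ref{th:lor}}
By density and Fatou's lemma we may assume that $u\in C_c^\infty(\R^N)$. We need the following form of Alvino's inequality \cite{al}, and include its short proof.

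\begin{lemma}\label{lem:alv}
Let $f\ge0$ be Lipschitz with compact support, and let $0\le a\le N-1$. Then $(a+1)\|f\|_{(a)}\le\big\||\nabla f|\big\|_{(a+1)}$.
\end{lemma}
\begin{proof}
Put $W=\rho_f(f)^{a+1-N}$ on $\{0<f<\max f\}$, and $W=0$ elsewhere. We claim that $W^*\le|x|^{a+1-N}$. This is clear if $a=N-1$. Otherwise, $\{W>R^{a+1-N}\}$ is contained in the union of the nested sets $\{f\ge t\}$ with $\rho_f(t)<R$, and so has measure at most $|B_R|$. The isoperimetric inequality, the coarea formula and the Hardy--Littlewood inequality now give
\[
\|f\|_{(a)}\le\int_0^{\max f}\rho_f(t)^{a+1-N}\operatorname{Per}(\{f\ge t\})\,dt=\int_{\R^N}W|\nabla f|\le\int_{\R^N}|\nabla f|^*|x|^{a+1-N}.\qedhere
\]
\end{proof}

\subsection{The operator norm}
\begin{proof}[Proof of Theorem \ref{th:lor}(i)]
Let $F_0=|u|$ and $F_j=|\nabla^ju|_{\op}$. By Banach's theorem on symmetric multilinear forms \cite{ba}, $F_j$ is also the maximum of $|\partial_{e_1}\cdots\partial_{e_j}u|$ over all unit vectors $e_1,\dots,e_j$. Hence $F_j$ is Lipschitz and $|\nabla F_j|\le F_{j+1}$ a.e. By Lemma \ref{lem:alv},
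\[
(N-k+j+1)\,\|F_j\|_{(N-k+j)}\le\|F_{j+1}\|_{(N-k+j+1)},\qquad0\le j<k.
\]
Since $\|F_k\|_{(N)}=N\int F_k$, these $k$ inequalities together give \eqref{eq:op}.

To prove optimality, let $\theta,e\in\Sp$ with $\theta\cdot e=\cos\varphi$, and put $\zeta=\exp(i\varphi)$. For $a>0$ and small $t$,
\[
|\theta-te|^{-a}=(1-t\zeta)^{-a/2}(1-t\bar\zeta)^{-a/2},\qquad
-\log|\theta-te|=\sum_{j\ge1}\frac{\cos j\varphi}j\,t^j.
\]
The Taylor coefficients of $(1-t)^{-a/2}$ are positive. So in both expansions the modulus of the coefficient of $t^k$ is largest at $\varphi=0$, and
\[
\big|\nabla^k|x|^{-a}\big|_{\op}=(a)_k|x|^{-a-k},\qquad\big|\nabla^k\log|x|\big|_{\op}=(k-1)!\,|x|^{-k}.
\]
If $k<N$, take $u_\eps$ from \eqref{eq:test1} with $a=N-k$. As $\|u_\eps\|_{(a)}\ge a\int|u_\eps||x|^{a-N}$, we get
\[
\limsup_{\eps\to0}\frac{\int|\nabla^ku_\eps|_{\op}}{\|u_\eps\|_{(a)}}\le\frac{(a)_k}a=\frac{(N-1)!}{(N-k)!}.
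\]
If $k=N$, the functions \eqref{eq:test2} give the limit $(N-1)!$.
\end{proof}

\subsection{The Euclidean norm of the Hessian}
We use the volumetric Minkowski inequality of Agostiniani, Fogagnolo and Mazzieri \cite{afm}. It states that if $N\ge3$ and $\Omega\subset\R^N$ is a bounded open set with smooth boundary and $|\Omega|=|B_\rho|$, then
\begin{equation}\label{eq:mink}
\int_{\partial\Omega}|H|\ge(N-1)\,\om\,\rho^{N-2},
\end{equation}
where $H$ is the sum of the principal curvatures.

\begin{proof}[Proof of Theorem \ref{th:lor}(ii)]
The case $N=2$ is \eqref{eq:sh}, so let $N\ge3$. Put $g=|\nabla u|$. On $\{g>0\}$ let $\nu=\nabla u/g$ and $H=\operatorname{div}\nu$, and set $H=0$ elsewhere. On $\{g>0\}$ we have $\nabla g=(\nabla^2u)\nu$, and the restriction of $\nabla^2u$ to $\nu^\perp$ has trace $gH$. Also $\nabla g=0$ a.e.\ on $\{g=0\}$. Thus
\[
|\nabla^2u|^2\ge|\nabla g|^2+\frac{g^2H^2}{N-1}\quad\text{a.e.},
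\]
and Minkowski's integral inequality gives
\begin{equation}\label{eq:split}
\Big(\int_{\R^N}|\nabla^2u|\Big)^2\ge\Big(\int_{\R^N}|\nabla g|\Big)^2+\frac1{N-1}\Big(\int_{\R^N}g|H|\Big)^2.
\end{equation}
Applying Lemma \ref{lem:alv} to $g$ and then to $|u|$, we find
\[
\int_{\R^N}|\nabla g|\ge\|g\|_{(N-1)}\ge(N-1)\|u\|_{(N-2)}.
\]
By Sard's theorem, $\{|u|>t\}$ has smooth boundary $\{|u|=t\}$ for a.e.\ $t>0$. The coarea formula and \eqref{eq:mink} then give
\[
\int_{\R^N}g|H|=\int_0^\infty\!\!\int_{\{|u|=t\}}|H|\,dt\ge(N-1)\|u\|_{(N-2)}.
\]
Inserting these two bounds in \eqref{eq:split} proves \eqref{eq:hess}. Since $\Lambda_2(N-2)=\sqrt{N(N-1)}$ and $\|u\|_{(N-2)}\ge(N-2)\int|u||x|^{-2}$, optimality follows from that of \eqref{eq:hardy}.
\end{proof}

\section{Proof of Corollary \ref{cor:ss}}
For $u\in C_c^\infty(\R^N)$ the function $f=(-\Delta)^{\alpha/2}u$ is smooth. Outside the support of $u$ it is a constant multiple of $u*|x|^{-N-\alpha}$. Hence
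\begin{equation}\label{eq:decay}
|\nabla^jf(x)|\le C_j(1+|x|)^{-N-\alpha-j},\qquad j\ge0,
\end{equation}
and in particular $f\in W^{k,1}(\R^N)$. The first inequality in \eqref{eq:ss} follows from $u=I_\alpha f$. The second is \eqref{eq:hardy} applied to the translates of $f$.

For optimality we average one function over dilations. Take $u$ radial with $u(0)=1$. Then $f$ is radial and $I_\alpha f(0)=1$, so that
\[
\int_0^\infty\rho^{\alpha-1}f(\rho x)\,d\rho=\frac{\gamma(\alpha)}{\om}\,|x|^{-\alpha},\qquad x\neq0.
\]
By \eqref{eq:decay} we may differentiate $k$ times under the integral sign. Set $T(t,\theta)=e^{Nt}(\nabla^kf)(e^t\theta)$. Using $\alpha+k=N$ and \eqref{eq:powers}, we get
\begin{equation}\label{eq:T}
\Big|\int_\R T(t,\theta)\,dt\Big|=\frac1{c_k\,\om},\qquad|T(t,\theta)|\le Ce^{-N|t|}.
\end{equation}
Now let $u_L(x)=\int_0^Lu(e^\tau x)\,d\tau$. This function belongs to $C_c^\infty(\R^N)$, and $u_L(0)=L$. The operator $\nabla^k(-\Delta)^{\alpha/2}$ is homogeneous of order $N$, so
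\[
\int_{\R^N}|\nabla^k(-\Delta)^{\alpha/2}u_L|\,dx=\int_\Sp\int_\R\Big|\int_t^{t+L}T(\tau,\theta)\,d\tau\Big|\,dt\,d\theta.
\]
By \eqref{eq:T}, the innermost integral differs from $\mathbf 1_{(-L,0)}(t)\int_\R T(\tau,\theta)\,d\tau$ by $O(e^{-N|t|}+e^{-N|t+L|})$. The right-hand side is therefore $L/c_k+O(1)$. Letting $L\to\infty$ shows that $c_k$ cannot be decreased.\qed

\end{document}
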